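\documentclass[onecolumn,amsmath,amssymb,10pt]{revtex4}

\begin{document}

\title{Elliptic and Triangular Flow from Narrow Hot Spots and the Reversal
of their Event-Plane Correlation in Proton-Proton Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In parton cascade simulations with three hot spots, the angle between the
second and third harmonic planes peaks at $30^\circ$ in the initial state
and at $0^\circ$ in the final state. We derive this reversal from the
Boltzmann equation. At first order in the cross section, and for narrow
identical spots, we obtain $v_2$ and $v_3$ explicitly for any number of
spots, without expanding in the eccentricities. Elliptic flow is a sum over
pairs of spots. Triangular flow is a sum over triples, each of which acts at
its circumcenter. For three spots and the cross section used in the
simulations, the most eccentric events turn from $30^\circ$ to $0^\circ$,
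and the final distribution has an at least logarithmic peak at $0^\circ$.
In a solvable case the mean of $\cos 6(\Psi_2-\Psi_3)$ over all events
exceeds $1/12$, whereas its initial value is exactly $3\pi/2-5\approx-0.29$.
For a constant cross section all odd harmonics vanish at first order, gain
term included.
\end{abstract}

\maketitle

\section{Introduction}

The ridge found in high multiplicity proton-proton collisions at the LHC
\cite{CMS10} was followed by measurements of elliptic flow $v_2$ and
triangular flow $v_3$ in such events \cite{CMS17}. In nucleus-nucleus
collisions these harmonics are mainly linear responses to the eccentricity
$\epsilon_2$ and the triangularity $\epsilon_3$ \cite{Ollitrault,Alver}. In
a proton, a few hot spots can supply the spatial anisotropy \cite{CSW}.

Deng, Xu and Greiner \cite{DXG} evolved three randomly placed hot spots with
the parton cascade BAMPS \cite{BAMPS}. The most probable angle between the
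$\epsilon_2$ and $\epsilon_3$ planes was $30^\circ$, but that between the
$v_2$ and $v_3$ planes was $0^\circ$. They suggested that the planes rotate
toward each other and erase the initial correlation, and they asked for
further verification. We know of no analytic derivation of the effect.

Event-plane correlations have since been measured in Pb+Pb collisions
\cite{ATLAS,ALICE} and are largely described by hydrodynamics
\cite{QH} and by linear plus quadratic response \cite{TY}. For small systems
Yan \cite{Yan} computed the initial correlation in an expansion in the
inverse number of sources. Linear response then predicts a negative
$v_2$--$v_3$ correlation, that is, a preference for $30^\circ$.

Kinetic theory can be treated analytically at first order in the collision
rate \cite{HL,BG,KWW,BFK,ASW}. These calculations use smooth profiles,
mostly at low order in the deformation. Configurations of two and four hot
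spots have been studied numerically \cite{Romatschke,Bierlich}. Two works
are particularly close to ours. Kurkela, Mazeliauskas and T\"ornkvist
\cite{KMT} sketched the crossing fronts of two or three symmetric point
sources as a heuristic explanation of the small $v_3$. Bachmann
\emph{et al.} \cite{Bachmann} proved that the loss term produces no odd
harmonics at first order from a factorized initial state. Their simulations
with the gain term did not decide whether $v_3$ is linear or quadratic in
the cross section.

In this work we turn the picture of crossing fronts into a calculation for
spots in general position. We keep the longitudinal expansion, the full
elastic collision term and the density dependent cross section of
Ref.~\cite{DXG}. We work at first order in the cross section and then let
the spot radius go to zero. The main results are the event-by-event formulas
(\ref{Q2}) and (\ref{Q3}), the reversal (\ref{rev}) and (\ref{peak}), and
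the exact solution (\ref{Blaschke}).

\section{Initial Conditions}

We write transverse vectors as complex numbers. Massless partons are
produced at the collision point on the beam axis, uniformly in rapidity and
azimuth. Their transverse momenta $p>0$ follow a position independent
spectrum with finite third moment. The transverse density per unit rapidity
is
\begin{equation}
T(z)=\frac{N}{r_0^2}\sum_j P\!\left(\frac{|z-z_j|}{r_0}\right).
\end{equation}
The profile $P$ is normalized, continuous, positive inside the unit disc and
zero outside. A Gaussian that is cut off continuously at any multiple of its
width is an example. No three centers $z_j$ lie on a line and no four on a
circle. With the centroid at the origin, the initial planes $\Phi_n$ are
defined by
$\epsilon_ne^{in\Phi_n}=-\langle z^n\rangle/\langle|z|^n\rangle$.
We denote by $\Delta\Phi\in[0,30^\circ]$ the distance of $\Phi_2-\Phi_3$
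from the nearest multiple of $60^\circ$.

For three spots the distribution of $\Delta\Phi$ can be found exactly. Label
them counterclockwise by $k=0,1,2$ and set $\omega=e^{2\pi i/3}$. Then
$z_k=a\omega^k+a'\omega^{2k}$ with $|a'|<|a|$. Up to rotation and scale,
\begin{equation}
z_k=\omega^k(1-t\omega^k),\qquad t=-a'/a,\qquad
t^3=q^3e^{i\theta},\quad 0\le q<1 .
\label{shape}
\end{equation}
The side opposite $z_k$ is $z_{k+2}-z_{k+1}=-i\sqrt3\,g_k$, where
\begin{equation}
g_k=\omega^k(1+t\omega^k),
\end{equation}
and its inward unit normal is $m_k=g_k/|g_k|$.

The mean of $z^n$ over a round spot equals $z_k^n$. Since $\sum z_k^2=-6t$
and $\sum z_k^3=3(1-t^3)$, we have for every $r_0$
\begin{equation}
e^{6i(\Phi_2-\Phi_3)}=M_{-q^3}(e^{i\theta}),\qquad
M_c(\zeta)\equiv\frac{\zeta+c}{1+c\zeta}.
\label{init}
\end{equation}
For $r_0\to0$ the eccentricity is $\epsilon_2=2q/(1+q^2)$.

If the centers are drawn independently from a round Gaussian, $a$ and $a'$
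are independent complex Gaussians, ordered by modulus. Hence $\theta$ is
uniform and independent of $q$, which has the density $4q/(1+q^2)^2$. This
is Kendall's distribution of triangle shapes \cite{Kendall}. The function
$M_c$ is analytic in the unit disc for $|c|<1$, so the $\theta$ average of
$M_c^j$ is $c^j$ for $j\ge0$. Summing the Fourier series gives the density
of $\chi=6\Delta\Phi\in[0,\pi]$,
\begin{equation}
\frac1\pi\int_0^1\frac{4q\,dq}{(1+q^2)^2}\,
\frac{1-q^6}{1+2q^3\cos\chi+q^6}.
\label{initdist}
\end{equation}
It has a finite minimum at $\Delta\Phi=0$, rises strictly, and diverges
logarithmically at $30^\circ$. The divergence comes from flat triangles,
$q\to1$. The first Fourier coefficient is
\begin{equation}
\langle\cos6\Delta\Phi\rangle=-\int_0^1\frac{4q^4\,dq}{(1+q^2)^2}
=\frac{3\pi}{2}-5 .
\label{initmean}
\end{equation}
For the Woods-Saxon proton of Ref.~\cite{DXG}, which is positive and decays
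exponentially, the density of $t$ in the unit disc lies between two positive
constants. The distribution of $\Delta\Phi$ then agrees with
(\ref{initdist}) up to bounded factors.

The final planes are defined by the flow vectors per unit rapidity,
\begin{equation}
Q_n=\sum_{\rm partons}p_T^{\,\ell}\,e^{in\phi}=|Q_n|e^{in\Psi_n}.
\end{equation}
We treat the number weight $\ell=0$ used in Ref.~\cite{DXG}, for which
$v_n=|Q_n|/(dN/dy)$, and the moment weight $\ell=n$. The angle $\Delta\Psi$
is defined like $\Delta\Phi$. Linear response would give
$\Delta\Psi=\Delta\Phi$.

\section{Elliptic and Triangular Flow and the Correlation of their Planes}

Freely streaming partons that meet at proper time $\tau$ have equal
rapidities. In the longitudinally comoving frame their velocities are
transverse unit vectors $u=e^{i\phi}$, with number density
$df=T(z-\tau u)\,d\phi/(2\pi\tau)$. They scatter elastically, isotropically
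in the pair rest frame, with cross section
\begin{equation}
\sigma=\sigma_0\rho^{-\alpha},\qquad
\rho^2=\int df\,df'\,(1-u\cdot u')^{\nu}.
\label{sigma}
\end{equation}
Here $\rho$ is the density in the comoving frame for $\nu=0$ and in the
local rest frame for $\nu=1$. We allow both. Reference~\cite{DXG} fixes the
ratio of the mean free path to the particle distance. This corresponds to
$\alpha=2/3$, with the ratio equal to $1/\sigma_0$.

At first order in $\sigma_0$ the collision term is evaluated on the freely
streaming distribution, and
\begin{equation}
Q_n=\int_{\tau_0}^\infty\!\tau\,d\tau\int d^2z\,F,\qquad
F=\frac{\sigma}{2}\int df\,df'\,(1-u\cdot u')\,\Delta_n(u,u').
\label{master}
\end{equation}
The bounded continuous function $\Delta_n$ is the mean change of $Q_n$ in
one collision, gain minus loss. Rotation and reflection symmetry imply, for
any unit vector $m$,
\begin{equation}
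\Delta_n(me^{i\delta},me^{-i\delta})=m^nD_n(\delta),\qquad
D_n(\pi-\delta)=(-1)^nD_n(\delta),
\label{Dsym}
\end{equation}
with $D_n$ real and even.

\emph{Constant cross section.}
For $\alpha=0$ and $\tau_0>0$, the $z$ integral in (\ref{master}) involves
the geometry only through $\int d^2z\,T(z-\tau u)T(z-\tau u')$. This
autocorrelation is unchanged by $(u,u')\to(-u,-u')$, as in Friedel's law of
diffraction. Since $\Delta_n$ acquires the factor $(-1)^n$,
\begin{equation}
Q_n=0\quad\text{for all odd $n$ and every } T(z)\qquad(\alpha=0).
\label{friedel}
\end{equation}
The argument is the same for the two-dimensional gas of
Ref.~\cite{Bachmann}. It extends their result to the gain term, and it
excludes the term in $v_3$ linear in a constant cross section that was
expected for factorized initial states in Ref.~\cite{BFK}.

From now on $0<\alpha\le2/3$, and $r_0\to0$ at fixed centers with
$\tau_0\le r_0$. We abbreviate
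\begin{equation}
\gamma=2-2\alpha,\qquad b=\gamma-\nu\alpha\ge0,\qquad
\Lambda=\sigma_0\,(N/2\pi)^{2-\alpha}\,r_0^{\alpha}.
\end{equation}

\emph{Crossing fronts.}
The partons of spot $j$ occupy the front $|\xi_j|\le1$, where
$\xi_j=(\tau-|z-z_j|)/r_0$. For $\tau\gg r_0$ the $\phi$ integral runs along
an almost straight line through the spot. The density of the front is
therefore $\rho_0[h_j+o(1)]$, with
\begin{equation}
\rho_0=\frac{N}{2\pi\tau^2r_0},\qquad
h_j=\int dy\,P\Big(\sqrt{\xi_j^2+y^2}\Big).
\end{equation}
Two partons that meet at time $\tau$ and started a distance $L$ apart obey
\begin{equation}
1-u\cdot u'=L^2/(2\tau^2).
\label{vrel}
\end{equation}
Collisions within one front have $L\le2r_0$ and drop out in the limit. Where
a set $S$ of fronts with velocities $u_j$ overlaps, $\rho/\rho_0$ tends to
$\hat\rho_S$, given by
\begin{equation}
\hat\rho_S=\sum_{j\in S}h_j\quad(\nu=0),\qquad
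\hat\rho_S^{\,2}=\sum_{i,j\in S}h_ih_j(1-u_i\cdot u_j)\quad(\nu=1).
\end{equation}
Because $|F|\le C\sigma_0\rho^{2-\alpha}$, the factor $\rho^{-\alpha}$
causes no singularity at the edges of the fronts. Here and below $C$ denotes
a constant.

Let $F[S]$ be the integrand when only the spots in $S$ are present. By
inclusion and exclusion,
\begin{equation}
F=\sum_SF^c[S],\qquad F^c[S]=\sum_{S'\subseteq S}(-1)^{|S|-|S'|}F[S'] .
\end{equation}
The connected part $F^c[S]$ vanishes unless all fronts in $S$ overlap.
Single spots contribute nothing to $Q_n$, by rotational symmetry. A pair of
identical spots is symmetric under rotation by $\pi$, so pairs contribute
exactly zero to odd harmonics.

\emph{Pairs.}
Take two spots at distance $d$, and let $m$ be a unit normal to their axis.
Measure $z_\parallel$ along the axis and $z_\perp$ along $m$, starting from
the midpoint. On the overlap the distances to the two centers differ by at
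most $2r_0$, which gives $z_\parallel=O(r_0\tau/d)$. Put
$z_\perp=(d/2)\cot\delta$ with $0<\delta<\pi$. The two velocities tend to
$me^{\pm i\delta}$. Up to relative errors $O(r_0/d)$, uniform in $\delta$,
\begin{equation}
\tau=\frac{d}{2\sin\delta},\qquad
\left|\frac{\partial(\xi_i,\xi_j)}{\partial(\tau,z_\parallel)}\right|
=\frac{2\sin\delta}{r_0^2},\qquad
\tau\,d\tau\,d^2z=\frac{r_0^2\tau^2}{2\sin^2\delta}\,d^2\xi\,d\delta .
\end{equation}
The connected integrand approaches
$2\sigma_0\rho_0^{2-\alpha}\sin^2\!\delta\;h_ih_j\,
\hat\rho_{ij}^{-\alpha}\,m^nD_n(\delta)$.
By (\ref{vrel}) the integrand times the Jacobian is bounded by
$C\Lambda d^{-\gamma}\sin^b\delta$, so the limit can be taken under the
integral. Define $K>0$ and $J$ by
\begin{equation}
\int d^2\xi\,h_ih_j\,\hat\rho_{ij}^{-\alpha}=K\sin^{-\nu\alpha}\delta,
\qquad J=\int_0^\pi d\delta\,\sin^b\!\delta\;D_2(\delta).
\end{equation}
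Neither depends on the positions of the spots. The pair contributes
$\Lambda KJ(2/d)^\gamma m^2$ to $Q_2$.

\emph{Triples.}
Take three spots with circumcenter $z_c$, circumradius $R$ and interior
angles $A_k$. Subtracting the equations $|z-z_j|^2=(\tau-r_0\xi_j)^2$ from
each other gives two independent linear equations for $z$, with solution
$z=z_c+O(r_0\tau)$. Inserting this in one of them gives $\tau=R+O(r_0)$.
Three fronts thus overlap only within $O(r_0)$ of the point $(R,z_c)$. Four
fronts do not overlap for small $r_0$, since no four centers lie on a
circle.

At $z_c$ the two spots other than $k$ supply the velocities
$m_ke^{\pm iA_k}$. The determinant with rows $(1,-u_j)$ is twice the area of
the triangle $u_0u_1u_2$. Hence
\begin{equation}
\tau\,d\tau\,d^2z\to\frac{R\,r_0^3\,d^3\xi}{4\sin A_0\sin A_1\sin A_2}.
\end{equation}
In $F^c$ the collisions between $i$ and $j$ enter with the difference of the
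cross sections with and without front $k$:
\begin{equation}
F^c\to-2\sigma_0\rho_0^{2-\alpha}\sum_k\sin^2\!A_k\;m_k^nD_n(A_k)\,
h_ih_j\big(\hat\rho_{ij}^{-\alpha}-\hat\rho_{ijk}^{-\alpha}\big).
\end{equation}
The rescaled integrand is bounded on the cube $|\xi_j|\le1$. Integration
over it produces the positive weights
\begin{equation}
I_k=\int d^3\xi\;h_ih_j
\big(\hat\rho_{ij}^{-\alpha}-\hat\rho_{ijk}^{-\alpha}\big).
\label{Ik}
\end{equation}
Collecting pairs and triples, we obtain for any number of spots
\begin{align}
Q_2&=2^\gamma\Lambda KJ\sum_{\rm pairs}\frac{m^2}{d^{\gamma}}+o(\Lambda),
\label{Q2}\\
Q_3&=-\frac{\Lambda r_0}{2}\sum_{\rm triples}
\frac{\sum_kI_k\sin^2\!A_k\,D_3(A_k)\,m_k^3}
{R^{1+\gamma}\sin A_0\sin A_1\sin A_2}+o(\Lambda r_0).
\label{Q3}
\end{align}
For $\nu=0$ all $I_k$ equal one constant, and the two planes do not depend
on the profile $P$. Stopping the collisions below a fixed energy density, as
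in Ref.~\cite{DXG}, changes neither formula. Such a cut respects the
symmetries and bounds used above. It is inactive in the limit, because the
rest frame energy density grows like $1/r_0$ wherever two fronts cross.

\emph{A single collision.}
To use (\ref{Q2}) and (\ref{Q3}) we need two properties:
\begin{equation}
J>0;\qquad D_3(\delta)\ne0\ \text{ and }\
\delta\,|D_3'(\delta)|\le C|D_3(\delta)|\ \text{ for small }\delta>0 .
\label{props}
\end{equation}

For the moment weight, note that $p_x+ip_y$ is the product of the
four-momentum with a complex null vector. In the pair rest frame the spatial
part of this vector has the same square as its time part. An outgoing
$p_x+ip_y$ therefore has the same moments as $(pu+p'u')\,y$, with $y$
uniform in $[0,1]$. The gain term is $2(pu+p'u')^n/(n+1)$, and
\begin{equation}
D_2=\tfrac43\langle p\rangle^2-\tfrac23\langle p^2\rangle\cos2\delta,\qquad
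D_3=\cos\delta\,\big[3\langle p\rangle\langle p^2\rangle-\langle p^3\rangle
+4\langle p^3\rangle\sin^2\delta\big].
\label{Dmom}
\end{equation}
With the weight $\sin^b\delta$, the mean of $-\cos2\delta$ is
$b/(b+2)\ge0$. Both properties follow.

For the number weight set $m=1$. The pair moves with velocity
\begin{equation}
\beta=\cos\delta+i\,\frac{p-p'}{p+p'}\sin\delta,\qquad
E\equiv1-|\beta|^2=\kappa\sin^2\delta,\qquad \kappa=\frac{4pp'}{(p+p')^2}.
\end{equation}
An outgoing direction $\hat v$ has the distribution
$E/[4\pi(1-\beta\cdot\hat v)^2]$. Integrating over its azimuth gives
$D_n=2\langle c_n\cos(n\arg\beta)\rangle-2\cos n\delta$, where
\begin{equation}
c_n=E\int_0^1\frac{dy}{w^3}\,(1+nw)\left(\frac{1-w}{1+w}\right)^{n/2},
\qquad w^2=E+(1-E)y^2,\qquad c_0=1 .
\label{cn}
\end{equation}
For $n=2$ the integrand is $w^{-3}-2/[w(1+w)]$, and $1/[w(1+w)]$ has the
primitive $[{\rm artanh}(y/w)-{\rm artanh}\,y]/|\beta|^2$. Thus
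\begin{equation}
c_2=1+\frac{E\ln E}{|\beta|^2}=|\beta|^2G,\qquad
G=\sum_{j\ge1}\frac{|\beta|^{2j-2}}{j(j+1)}\le1,
\end{equation}
and
\begin{equation}
D_2=2\big\langle\kappa G\sin^2\delta+(-\cos2\delta)(1-G)\big\rangle .
\end{equation}
The first term is positive. Both factors of the second increase on
$(0,\pi/2)$ and have nonnegative means with the weight $\sin^b\delta$. By
Chebyshev's integral inequality so does their product. Hence $J>0$.

For $n=3$, Eq.~(\ref{cn}) gives $1-c_3=E\int_0^1dy\,[9/(2w)+\varphi(w)]$,
with $\varphi$ continuously differentiable on $[0,1]$. We have
$\int_0^1dy/w=\frac12\ln(1/E)+O(1)$ and $\int_0^1dy/w^3=1/E$. It follows
that $1-c_3=\frac94E\ln(1/E)+O(E)$ and $|dc_3/dE|\le C[1+\ln(1/E)]$.
Moreover $\kappa\ln\kappa$ is bounded, and $\arg\beta=O(\delta)$ has a
bounded derivative at small $\delta$. Therefore
\begin{equation}
D_3=-9\langle\kappa\rangle\,\delta^2\ln(1/\delta)+O(\delta^2),\qquad
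D_3'=O\big(\delta\ln(1/\delta)\big),
\end{equation}
which completes the proof of (\ref{props}).

\emph{Reversal of the correlation.}
We now take three spots, and $\Psi_n$ denotes the limiting angle given by
(\ref{Q2}) and (\ref{Q3}). Near the equilateral shape the usual response is
recovered. Indeed $Q_2\propto\sum_kg_k^2|g_k|^{2\alpha-4}=3\alpha t+O(q^2)$,
and $Q_3$ is negative at $t=0$ because $D_3(\pi/3)>0$. Thus
$\Psi_n-\Phi_n\to0$ for both harmonics as $q\to0$.

Flat triangles behave differently. Let $A\ge B$ be the two smallest angles
and $\Sigma=A+B$. Choose $\Sigma_0\le20^\circ$ so that (\ref{props}) holds
for $\delta\le\Sigma_0$, and assume $\Sigma\le\Sigma_0$. Put the longest
side on the real axis, with the angle $A$ on the left and the apex above.
The inward normals opposite the angles $\pi-\Sigma$, $A$ and $B$ are $i$,
$-ie^{-iB}$ and $-ie^{iA}$. In $Q_2$ the signs of the normals do not matter.
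In $Q_3$ their relative sign is compensated by
$D_3(\pi-\Sigma)=-D_3(\Sigma)$. Since $D_3$ keeps one sign on
$(0,\Sigma_0]$, we find $Q_2\propto i^2X_2$ and $Q_3\propto\pm i^3X_3$, with
\begin{equation}
X_n=U_n+W_n(A,B)\,e^{inA}+W_n(B,A)\,e^{-inB}.
\end{equation}
All coefficients are positive:
\begin{align}
U_2&=\sin^{-\gamma}\Sigma,& W_2(A,B)&=\sin^{-\gamma}B,\nonumber\\
U_3&=I_{\pi-\Sigma}\sin^2\!\Sigma\,|D_3(\Sigma)|,&
W_3(A,B)&=I_B\sin^2\!B\,|D_3(B)| ,
\end{align}
where each $I_k$ is labeled by its angle. Consequently $X_n\ne0$ and
$-B\le n^{-1}\arg X_n\le A$. Modulo $60^\circ$, both planes lie in the
narrow fan spanned by the lines normal to the three sides, and
\begin{equation}
\Delta\Psi\le A+B .
\label{fan}
\end{equation}

Let $q\to1$ at fixed $\theta\ne0,\pi$. The triangle flattens with distinct
vertices, so $\Delta\Psi\to0$ by (\ref{fan}). In the same events
$\Delta\Phi\to30^\circ$ by (\ref{init}). For Gaussian or Woods-Saxon
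protons, a selection $\epsilon_2>\epsilon_{\rm min}$ therefore gives a
complete reversal,
\begin{equation}
\langle\cos6\Delta\Phi\rangle\to-1,\qquad
\langle\cos6\Delta\Psi\rangle\to+1\qquad(\epsilon_{\rm min}\to1).
\label{rev}
\end{equation}

The reversal also appears without event selection. Suppose in addition that
$A\le2B$, and set $H_n(A,B)=W_n(A,B)\sin nA$, so that
${\rm Im}\,X_n=H_n(A,B)-H_n(B,A)$. On the segment from $(A,B)$ to $(B,A)$
both angles are comparable to $\Sigma$, and $|\nabla\ln H_n|\le C/\Sigma$.
For the factor $D_3$ this is (\ref{props}). For $I_k$ it is trivial if
$\nu=0$. If $\nu=1$, then $I_k$ is a positive homogeneous function of the
three sines. Differentiating (\ref{Ik}) shows that its logarithmic
derivatives are bounded while the ratios of the sines are bounded.

It follows that
$|{\rm Im}\,X_n|\le CH_n(A,B)(A-B)/\Sigma\le C'W_n(A,B)(A-B)$.
Since ${\rm Re}\,X_n\ge W_n(A,B)/2$, we obtain
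\begin{equation}
\Delta\Psi\le C\,(A-B).
\label{lip}
\end{equation}
Map two spots to $\pm1$ and the third to $x+iy$ by a similarity. On a
rectangle $|x|\le1/4$, $0<y\le y_0$ with small $y_0$, the conditions for
(\ref{lip}) hold and $A-B\le\tan A-\tan B\le3|x|y$. If the centers are drawn
independently from any continuous density, the density of $(x,y)$ has a
positive lower bound on this rectangle. The region $|x|y<\varepsilon$ in it
has an area of order $\varepsilon\ln(1/\varepsilon)$. Hence there is a
constant $c>0$ such that, for small $\varepsilon$,
\begin{equation}
{\rm Prob}\,(\Delta\Psi<\varepsilon)\ \ge\ c\,\varepsilon\ln(1/\varepsilon).
\label{peak}
\end{equation}
The final distribution thus has an unbounded peak at $0^\circ$, where the
initial distribution (\ref{initdist}) has its minimum. The flat triangles
that built the initial peak no longer contribute near $30^\circ$, by
(\ref{fan}). Equations (\ref{rev}) and (\ref{peak}) hold for every spectrum
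and spot profile admitted above. They include the cross section, the number
weight and the proton density of Ref.~\cite{DXG}.

\emph{A solvable case.}
Take $\nu=0$, the moment weight and a spectrum $dN/dp\propto e^{-p/p_0}$.
Then (\ref{Dmom}) gives $D_3=24p_0^3\sin^2\!\delta\cos\delta$. The laws of
sines and cosines give $\sin A_k\propto|g_k|$ and
$\cos A_k\propto|g_k|\,[3(1+q^2)-2|g_k|^2]$, with positive factors
independent of $k$. Equation (\ref{Q3}) becomes
\begin{equation}
Q_3\propto-\sum_kg_k^3|g_k|^2\big[3(1+q^2)-2|g_k|^2\big].
\end{equation}
Only the terms $t^j\bar t^{\,l}$ with $j-l$ divisible by three survive the
sum over $k$:
\begin{align}
\tfrac13\textstyle\sum_kg_k^3|g_k|^2&=1+4q^2+t^3(4+q^2),\nonumber\\
\tfrac13\textstyle\sum_kg_k^3|g_k|^4&=1+10q^2+10q^4+t^3(10+10q^2+q^4).
\end{align}
For every $\alpha$ in our range we find
\begin{equation}
Q_3\propto\mu+e^{i\theta},\qquad
\mu=\frac{8q^4+5q^2-1}{q^3(8+5q^2-q^4)} .
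\end{equation}
Here $\mu<1$, because the denominator exceeds the numerator by
$(1-q)^3(1+3q+q^2+3q^3+q^4)$.

For a weak density dependence, $\alpha\to0^+$, the sum (\ref{Q2}) is also
elementary:
\begin{equation}
Q_2\propto\sum_k\bar g_k^{\,-2}=\frac{9\,\bar t^{\,2}}{(1+\bar t^{\,3})^2}.
\end{equation}
With $\zeta=e^{-i\theta}$ these results read
$e^{6i\Psi_2}=M_{q^3}(\zeta)^3/\zeta$ and
$e^{-6i\Psi_3}=\zeta M_\mu(\zeta)$. The final-state counterpart of
(\ref{init}) is therefore
\begin{equation}
e^{6i(\Psi_2-\Psi_3)}=M_{q^3}(\zeta)^3\,M_\mu(\zeta).
\label{Blaschke}
\end{equation}

Consider a Gaussian proton and fix $q$. If $|\mu|<1$, the right side is
analytic in the unit disc, so
\begin{equation}
\langle\cos6j\Delta\Psi\rangle_q=(\mu q^9)^j,\qquad\text{whereas}\qquad
\langle\cos6j\Delta\Phi\rangle_q=(-q^3)^j .
\end{equation}
Both distributions are Poisson kernels. We have $\mu>0$ for
$q^2>(\sqrt{57}-5)/16$, which covers about $72\%$ of all events. At each
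such $q$ the initial distribution rises strictly from $0^\circ$ to
$30^\circ$ and the final one falls strictly.

If $\mu<-1$, the pole at $\zeta=s\equiv-1/\mu\in(0,1)$ adds the positive
term $(1/s-s)M_{q^3}(s)^3$ to $\langle\cos6\Delta\Psi\rangle_q$. The value
$\mu q^9$ is then a lower bound. With $x=q^2$, the average over all events
obeys
\begin{equation}
\langle\cos6\Delta\Psi\rangle\ge\int_0^1dx\,
\frac{2\,x^3(8x^2+5x-1)}{(1+x)^2(8+5x-x^2)} .
\end{equation}
The factor $2/[(1+x)^2(8+5x-x^2)]$ lies between $1/24$ and $1/4$. The
polynomial $x^3(8x^2+5x-1)$ integrates to $25/12$. It is negative only below
$x=1/6$, where it is at least $-x^3$. Thus
\begin{equation}
\langle\cos6\Delta\Psi\rangle\ge\frac{25}{288}-\frac{1}{16\cdot6^4}
>\frac1{12},
\label{mean}
\end{equation}
opposite in sign to (\ref{initmean}). By dominated convergence the mean
stays above $1/12$ for all sufficiently small $\alpha>0$.

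\section{Conclusions}

We have calculated the elliptic and triangular flow of narrow identical hot
spots at first order in the cross section, for spots in general position.
The reversal of the event-plane correlation observed by Deng, Xu and Greiner
follows analytically in this limit.

Its origin is geometric. The triangularity of a flat triangle measures the
skewness along the long axis, while $\Phi_2$ points along the short axis.
This gives $\Delta\Phi=30^\circ$. Triangular flow, however, needs all three
fronts. They meet at the distant circumcenter, where all partons move almost
along the short axis. Hence $\Psi_3$ lines up with $\Psi_2$. The initial
geometry is not erased in this process, since both final planes remain
explicit functions of the shape.

The results have a limited range. The limit $r_0\to0$ is taken after the
expansion in the cross section and is not uniform in the shape of the
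triangle. We do not claim to reproduce the histograms of Ref.~\cite{DXG},
which involve spots of radius $0.2$~fm from different strings and multiple
scattering. For $\alpha=2/3$ we have established the event-by-event
formulas, the reversal (\ref{rev}) and the peak (\ref{peak}). The sign of
the mean over all events has been proved only in the solvable case.

\end{document}
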